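# Nested Regular Path Queries in Description Logics with Nominals, Inverses, and Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nested two-way regular path queries (N2RPQs) follow regular paths through graph data and test further path conditions along the way. Their complexity under description logic (DL) ontologies is well understood for logics with forest-shaped models. We show that they remain decidable in the full DL $\mathcal{ZOIQ}$, which combines regular role expressions with nominals, inverses and counting, and lacks such models. Over both arbitrary and finite models, N2RPQ answering is in ExpSpace in combined complexity and coNP-complete in data complexity. In particular, satisfiability and finite satisfiability in $\mathcal{ZOIQ}$ are decidable, which answers a long-standing question. We also prove that conjunctive N2RPQs are coNP-complete in data complexity for $\mathcal{ZIQ}$, $\mathcal{ZOQ}$ and $\mathcal{ZOI}$. This closes the one gap in the classification of Bienvenu, Calvanese, Ortiz and Šimkus.

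## 1 Introduction

Querying incomplete data with the help of domain knowledge is a shared concern of knowledge representation and database theory. In description logics (DLs), the data form an ABox, the knowledge forms a TBox, and one asks for the answers that hold in every model of both. An ABox is a labelled graph, so the navigational languages of graph databases are a natural way to query it.

The basic such language is that of two-way regular path queries (2RPQs). Nesting lets a path test whether another path starts at the current object (Pérez, Arenas, and Gutierrez 2010). Bienvenu et al. (2014) classified nested 2RPQs (N2RPQs) and their conjunctions (CN2RPQs) over DLs ranging from DL-Lite to $\mathcal{ZIQ}$ and $\mathcal{ZOI}$. For the expressive logics they obtained ExpTime- and 2ExpTime-completeness in combined complexity, and asked whether the coNP lower bound in data complexity is tight. Jung et al. (2018) proved the coNP upper bound for conjunctive path queries in a logic without counting. Bednarczyk (2024) proved that satisfiability in $\mathcal{ZIQ}$, $\mathcal{ZOQ}$ and $\mathcal{ZOI}$ is in NP in data complexity, which covers single N2RPQs.

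These results rely on tree-like models. Such models are not available in $\mathcal{ZOIQ}$ (Calvanese, Eiter, and Ortiz 2009), which has nominals, inverses and counting together. There, N2RPQ answering is equivalent to unsatisfiability, whose decidability has, to our knowledge, remained open. The closest positive results restrict the expressions under a Kleene star (Jung, Lutz, and Zeume 2020); see also the procedure proposed for transitive closures of roles by Le Duc, Lamolle, and Curé (2013). Related results concern two-variable logic with counting and two forests (Charatonik and Witkowski 2016), and two-variable logic with arbitrarily many successor relations (Michaliszyn and Witkowski 2026; Jeż, Michaliszyn, and Witkowski 2026). On the negative side, replacing regular expressions by fixpoints gives an undecidable logic (Bonatti and Peron 2004). Unions of CN2RPQs are undecidable in $\mathcal{ZOIQ}$, over arbitrary models (Ortiz, Rudolph, and Šimkus 2010) and over finite ones (Rudolph 2016).

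In this paper we decide N2RPQ answering for all of $\mathcal{ZOIQ}$, with optimal data complexity (Theorem 13). We also settle the data complexity of CN2RPQs in its three fragments above (Theorem 15). Table 1 gives an overview. The main difficulty is that many witness paths may be forced to share the same edges, so that repairing one path can trap another in a cycle. For finite models we avoid such repairs by counting: a determinant detects cycles, and the resulting generating function cannot vanish to very high order. We then reduce arbitrary models to the finite case. The proof of one analytic lemma is in the appendix.

| | N2RPQ, data | N2RPQ, combined | CN2RPQ, data | CN2RPQ, combined |
|---|---|---|---|---|
| $\mathcal{ZIQ}$, $\mathcal{ZOQ}$, $\mathcal{ZOI}$ | coNP-c | ExpTime-c | **coNP-c** | 2ExpTime-c |
| $\mathcal{ZOIQ}$ | **coNP-c** | coNExpTime-h, **in ExpSpace** | – | undecidable for unions |
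| $\mathcal{ZOIQ}$, finite models | **coNP-c** | coNExpTime-h, **in ExpSpace** | – | undecidable for unions |

*Table 1: Complexity of query answering (c: complete, h: hard). Bold entries are new.*

## 2 Preliminaries

Simple roles $S$ and concepts $C$ of $\mathcal{ZOIQ}$ are given by

$$S ::= p \mid p^- \mid S\cap S \mid S\cup S \mid S\setminus S,$$
$$C ::= A \mid \{o\} \mid \neg C \mid C\sqcap C \mid \exists R.C \mid {\geq} n\,S.C \mid \exists S.\mathsf{Self}.$$

Here $A$ is a concept name, $p$ a role name and $o$ an individual. The number $n$ is written in binary, and $R$ is a regular expression over simple roles and tests $C?$. We use the usual abbreviations. A TBox $\mathcal T$ is a finite set of inclusions between concepts or between simple roles. An ABox $\mathcal A$ is a finite nonempty set of assertions $A(a)$, $p(a,b)$, $a=b$ and their negations. The pair $(\mathcal T,\mathcal A)$ is a knowledge base (KB). The fragments $\mathcal{ZIQ}$, $\mathcal{ZOQ}$ and $\mathcal{ZOI}$ omit nominals, inverses and number restrictions, respectively.

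**Semantics.** The semantics is standard, without the unique name assumption. An element is *named* if it interprets an individual of the input. The *type* of an element $d$ lists the concept names and nominals of $\mathcal T$ that hold at $d$, and the role names that hold at $(d,d)$. For $d\ne e$, the *link* from $d$ to $e$ is the set of role names and inverses that hold at $(d,e)$. No simple role holds on an empty link, and we ignore empty links.

**Queries.** A nested regular expression $E$ is a regular expression over roles $p,p^-$ and tests $A?$, $\{a\}?$ and $\langle E'\rangle$, where $\langle E'\rangle$ means $(\exists E'.\top)?$. An N2RPQ is an atom $E(x,y)$ with distinct answer variables. A CN2RPQ is a conjunction of atoms $E(t,t')$ and $A(t)$ in which some variables are existentially quantified. Query answering asks whether a given tuple is an answer in every model. Its finite variant considers only finite models.

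For fresh names $X,Y$, the pair $(a,b)$ is a certain answer to $E(x,y)$ iff

$$(\mathcal T\cup\{X\sqcap\exists E.Y\sqsubseteq\bot\},\ \mathcal A\cup\{X(a),Y(b)\})\tag{1}$$

has no model. The same holds for finite models.

**Complexity.** In data complexity, $\mathcal T$ and the query are fixed, and $\mathcal A$ uses only their concept and role names. *Exponential* means bounded by $2^{\mathrm{poly}(|\mathcal T|)}$, independently of $\mathcal A$.

**Normal form.** By naming subconcepts and turning expressions into automata, we may assume that $\mathcal T$ consists of:

- **(N1)** Boolean constraints on the type of each element;
- **(N2)** axioms $A\sqsubseteq{\geq}n\,S.B$ and $A\sqsubseteq{\leq}n\,S.B$;
- **(N3)** an axiom $A_q\sqsubseteq\exists\mathfrak A_q.\top$ for each state $q\in Q$ of one NFA $\mathfrak A$ over simple roles and tests on concept names, where $\mathfrak A_q$ starts in $q$.

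Universal restrictions and role inclusions are cases of (N2) with $n=0$. We include axioms (N1) and (N2) that force the converses of (N3). Normalisation takes polynomial time and only expands models by concept names.

A *request* is a pair $(d,q)$ with $d$ in $A_q$. It has two sorts of possible *steps*:

- *stop*, if $\mathfrak A$ can reach a final state from $q$ using tests and loops at $d$;
- a request $(e,q')$ with $e\neq d$, if $\mathfrak A$ can reach $q'$ from $q$ using tests and loops at $d$ and then one transition over the link to $e$.

Whether a step is possible depends only on the types and the link. A *plan* gives each request a step, so that following steps always leads to *stop*. An interpretation satisfying (N1) and (N2) satisfies (N3) iff it has a plan: choose the steps along shortest accepting runs.

## 3 Reduction to Networks

We first restate satisfiability as a problem about assembling tiles.

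**Definition 1.** A *tile system* $\mathcal S$ has a finite set of *connectors*, arranged in opposite pairs $c\neq\bar c$, pairwise disjoint finite sets $W_c$ of *kinds*, and finitely many *tiles*. A tile has finitely many *ports*, each with a connector. A port with connector $c$ has one *leaving wire* of each kind in $W_c$ and one *entering wire* of each kind in $W_{\bar c}$. The tile *routes* each entering wire to one of its leaving wires or to *stop*. One tile is the *root*, and every other tile has one, two or three ports.

A *partial network* is a countable set of *nodes*, each a copy of a tile, with a partial matching between ports of opposite connectors. Two matched ports form an *edge*. A wire leaving one of them is identified with the wire of the same kind entering the other. Unmatched ports are *open*, and a *network* has no open ports. The *strand* of a wire is the sequence obtained by routing it repeatedly. A network is *terminating* if all strands are finite. A *solution* is a terminating network with exactly one root node.

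We write $s$ for the number of ports of the root, and $k$ for the maximum of $|W_c\cup W_{\bar c}|$.

**Proposition 2.** *A nondeterministic procedure, running in time $\mathrm{poly}(|\mathcal A|)\,2^{\mathrm{poly}(|\mathcal T|)}$, outputs tile systems such that $(\mathcal T,\mathcal A)$ has a (finite) model iff some output has a (finite) solution. In each output, $k\le 2|Q|$, and the connectors and non-root tiles have exponential total size. A solution with $n$ nodes yields a model with at most $n+|\mathcal A|\,2^{\mathrm{poly}(|\mathcal T|)}$ elements.*

*Proof.* We simplify a model with a plan and then describe it by tiles. The use of local descriptions and labels follows the treatment of two-variable logic with counting by Pratt-Hartmann (2005).

*Thinning the model.* An element $d$ *selects* the following elements, itself excepted:

- $n$ witnesses for each ${\ge}n$ axiom that applies to $d$;
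- all elements counted at $d$ by a ${\le}n$ axiom;
- the targets of the steps of its requests.

Thus $d$ selects at most $\delta$ elements, for an exponential $\delta$. Keep only the elements reachable from named ones by selection. Keep only the links that are selected by one of their ends or join two named elements. The result is a countable model with the same plan.

For each type, choose $2\delta$ elements of that type, or all of them if there are fewer. Call these *hubs*, and let $H$ be the set of hubs. A request is *primary* if it is reachable by zero or more steps from a request at a hub. An element is *inner* if it is named, a hub, or selected by a hub. The *kernel* $K$ consists of the inner elements and those they select. A link is *loose* if it is selected by exactly one end $d$, this end is not inner, and no step of a primary request uses it.

Redirect every loose link from $d$ to a non-hub $e$, so that it ends in a hub of the same type that $d$ does not select. Use different hubs for different links of $d$. There are enough hubs for this. Since $d$ is not inner, all its earlier links with hubs were selected by $d$, so no two links are superimposed.

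The counts at $d$ do not change. As $e$ did not select $d$, no lower bound at $e$ needs the link and no upper bound at $e$ counts it. Hence no upper bound counts it at the hub. Steps over redirected links now lead to primary requests, whose steps are unchanged. So we still have a model and a plan.

Call a link *tight* if it is not loose and does not lie within $K$. A tight link at $e$ is selected by $e$ or used by a primary step into $e$. The primary requests lie on at most $|H||Q|$ paths, each visiting $e$ at most $|Q|$ times. So the graph of tight links has exponential degree. By greedy colouring, we can assign exponentially many *labels* such that:

- a label tells the type, the primary requests, and membership in $K$;
- each hub has a label of its own;
- distinct elements at distance at most two in this graph have different labels.

*Describing elements.* The *entry* of a link consists of the labels of its ends, the link itself, whether it is tight or loose, and the steps over it in both directions. An element outside $K$ is described by its label, its requests that stop, and the list of its entries, sorted by the label of the other end. Such a description is *valid* if:

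1. Its type satisfies (N1) and contains no nominal, and its counts satisfy (N2).
2. The labels of the other ends increase strictly and differ from its own.
3. Every request has exactly one step, all listed steps are possible, and primary requests step to primary requests or stop.
4. Every loose entry ends in a hub label, is not counted there by an upper bound, and carries only outgoing steps of non-primary requests.

An automaton with exponentially many states checks validity while reading the list. It stores the element's label, the last label read, truncated counters, and the set of requests already given a step.

*The tiles.* Each initial state of this automaton gives a tile with a right port, and each accepting state gives a tile with a left port. Each transition gives a tile with both. The connectors of these ports name the states. A transition reading a tight entry has a third port, whose connector is that entry. Its opposite is the same entry seen from the other end. Because labels increase, these tiles form finite rows in any network, and each row spells a valid description.

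Each step over a tight link is a wire on the corresponding edge. Between adjacent tiles of a row there is one wire for each request of the element. It points towards the tile that gives the request its step, which is the first tile if the request stops. A wire is routed along the row to that tile. There it leaves by the third port if the step uses a tight link, and stops otherwise. A wire entering at a third port is treated as the request that its step leads to.

The root describes the interpretation on $K$, its labels and hubs, and the steps within $K$. It has a port for every tight link leaving $K$. We require the following of it:

- The ABox holds, and each nominal holds exactly at its element.
- Hubs have labels of their own, and all their requests are primary.
- Each element satisfies (N1), (N2) and condition 3, counting both internal links and ports.
- The ports of each element lead to distinct non-kernel labels.
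- The steps within $K$ form no cycle.

An entering wire is routed by following the steps within $K$. The procedure guesses the root, checks these conditions, and lists the other tiles. The thinned model gives a solution of one output.

*From solutions to models.* Take $K$ and the rows of a solution as elements. Read tight links off the edges, and attach loose links to their hubs. The conditions on labels ensure that no link is a loop and no pair receives two links. Hence the ABox, (N1) and (N2) hold. The steps from a primary request follow a strand, so they stop. The steps from any other request stop or cross a loose link to a primary request. So we have a plan. Both translations preserve finiteness. ∎

## 4 Finite Networks

Let $N$ be $2^k$ times the number of connectors.

**Theorem 3.** *If $\mathcal S$ has a finite solution, it has one with at most $(s+N)^{O(N)}$ nodes. The existence of a finite solution is decidable in space polynomial in $|\mathcal S|+2^k$.*

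### 4.1 Counting Solutions

We count solutions using a fixed set of variables. The calculus of anticommuting variables is the one used for matrix-tree theorems (Abdesselam 2004) and for mixed partition functions (Regts and Sevenster 2021).

For a finite network, let $U$ be the 0/1 matrix with $U_{w,w'}=1$ iff $w$ is routed to $w'$. If the network terminates, then $U$ is nilpotent and $\det(I-U)=1$. Otherwise $U$ has eigenvalue $1$ and $\det(I-U)=0$.

Give each wire $w$ two anticommuting variables $\xi_w,\eta_w$. Let $\mathsf E$ be the linear form that is $1$ on products of distinct pairs $\xi_w\eta_w$, including the empty product, and $0$ on monomials with an unpaired variable. Expanding the determinant into principal minors gives

$$\det(I-U)=\mathsf E\Big[\prod_{w\text{ routed to }w'}(1-\xi_w\eta_{w'})\Big].\tag{2}$$

Attach $\xi_w$ to the port that $w$ enters and $\eta_w$ to the port that it leaves. Each factor in (2) then belongs to one node. The product $G_\tau$ of the factors at a node depends only on its tile $\tau$.

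Choose one connector $c$ from each opposite pair, and list the monomials $m_i$ in the variables of a $c$-port. Let $m_i'$ be the signed monomial of a $\bar c$-port such that $\mathsf E[m_im_i']=1$ when the two ports are matched. Then $\mathsf E[m_im_j']=0$ for $i\ne j$. Over all pairs of connectors there are fewer than $N$ indices $i$.

Introduce variables $x_i,y_i$, called *even* or *odd* according to the degree of $m_i$. Odd variables anticommute with each other, and even variables commute with everything. Write each term of $G_\tau$ as a product of one monomial per port, and replace $m_i$ by $x_i$ and $m'_i$ by $y_i$. Call the result $\Phi_\tau$. Its degree is the number of ports of $\tau$, and each term has an even number of odd variables. Let $\Phi_0$ be the polynomial of the root, and let $\Phi$ be the sum of the others.

Define a linear form $\mathbb E$ by

$$\mathbb E\Big[x^\alpha y^\alpha\prod_{j\in J}x_jy_j\Big]=\alpha!\,,$$

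where $\alpha$ is a multi-index over the even indices and $J$ is a set of odd indices. On all other monomials, $\mathbb E$ is zero.

**Lemma 4.** *The number of solutions on the nodes $0,\dots,n$ with the root at $0$ is $\mathbb E[\Phi_0\Phi^n]$.*

*Proof.* Consider an ordered product of variables. Its value under $\mathbb E$ is a sum over all ways to pair the occurrences of each $x_i$ with those of $y_i$. Each pairing contributes the sign needed to bring its pairs together in the order $x_iy_i$. If an odd variable is repeated, both the product and this sum vanish.

Fix a tile $\tau_v$ for each node $v$, and expand $\prod_v\Phi_{\tau_v}$. Each term has one variable per port, so a pairing is a matching of ports. Since $x_i,y_i$ have the parity of $m_i,m_i'$, its sign is the value of $\mathsf E$, in the resulting network, on the corresponding product of port monomials. For all other matchings that value is zero. Summing over the terms and using (2), we find that $\mathbb E[\prod_v\Phi_{\tau_v}]$ counts the terminating matchings. Now sum over the choices of tiles. ∎

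### 4.2 Bounding the Smallest Solution

The following lemma is proved in the appendix.

**Lemma 5.** *Let $P,D\in\mathbb C[t,u_1,\dots,u_n]$ have degree at most $e\geq2$. Let $\Gamma$ be a compact $n$-cycle in $\mathbb C^n$ on which $D(0,\cdot)$ has no zero. If $F(t)=\int_\Gamma (P/D)\,du$ is not identically zero near $0$, then its order of vanishing at $0$ is at most $e^{O(n)}$, with an absolute implied constant.*

*Proof of Theorem 3.* Let $b_\ell$ be the value of $\mathbb E$ on the part of degree $2\ell$ of the power series $\Phi_0/(1-\Phi)$. By Lemma 4, $b_\ell\ne0$ iff there is a solution with $\ell$ edges. Such a solution has at most $2\ell+1$ nodes.

Let $\nu<N$ be the number of odd indices, and add unused even indices until there are $N$ of them. Write $\Phi=\Phi'+\Phi''$, where $\Phi'$ collects the terms without odd variables. Then $(\Phi'')^{\nu+1}=0$, so

$$\frac{\Phi_0}{1-\Phi}=\sum_{i=0}^{\nu}\frac{\Phi_0\,(\Phi'')^i}{(1-\Phi')^{i+1}}.$$

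Let $H_j(x,y)$ be the sum of the coefficients of $\prod_{i\in J}x_iy_i$ in this expression, over all sets $J$ of $j$ odd indices. It is a rational function of the even variables, with denominator $(1-\Phi')^{\nu+1}$ and numerator of degree $O(s+N)$.

On the unit sphere of $\mathbb C^N$, the average of $z^\alpha\bar z^\beta$ is $\alpha!\,(N-1)!/(|\alpha|+N-1)!$ if $\alpha=\beta$, and $0$ otherwise. Therefore

$$b_\ell=\sum_{j=0}^{\nu}\frac{(\ell-j+N-1)!}{(N-1)!}\ \operatorname{avg}_z\,[t^{2\ell}]\ t^{2j}H_j(tz,t\bar z).$$

The ratio $\pi_j(\ell)=(\ell-j+N-1)!/(\ell-\nu+N-1)!$ is a polynomial in $\ell$ of degree at most $\nu$. Odd powers of $t$ average to zero. Hence

$$F(t):=\sum_\ell\frac{(N-1)!\ b_\ell}{(\ell-\nu+N-1)!}\,t^{2\ell}=\operatorname{avg}_z\sum_{j=0}^\nu\pi_j\big(\tfrac12t\partial_t\big)\big(t^{2j}H_j(tz,t\bar z)\big).$$

The integrand is a rational function $g(t,u)$ of $t$ and the $2N$ real coordinates $u$ of $z$. It has degree $O(s+N)$, and its denominator equals $1$ at $t=0$.

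Let $\Gamma\subseteq\mathbb C^{2N}$ consist of the points $\lambda\theta$ with $\theta$ on the real unit sphere and $|\lambda-1|=\frac12$. Taking the residue at $\lambda=1$ shows that, for small $t$, $F(t)$ is a nonzero constant times

$$\int_\Gamma \frac{g(t,u)\,du}{u_1^2+\dots+u_{2N}^2-1}.$$

By Lemma 5, if some $b_\ell$ is nonzero, then the least such $\ell$ is at most $(s+N)^{O(N)}$.

For the algorithm, test $\mathbb E[\Phi_0\Phi^n]\neq0$ for all $n$ up to this bound. The number $n$ and each relevant monomial have polynomially many bits. The value is at most $|\mathcal S|^n(s+3n)!$. So if it is nonzero, it is nonzero modulo some integer with polynomially many bits. Modulo such an integer, compute the coefficients of $\Phi^n$ by recursive squaring, recomputing intermediate coefficients when needed. The recursion has depth $O(\log n)$ and uses polynomial space per level. The coefficients of each $\Phi_\tau$, and the final sum over monomials, are also computable in polynomial space. ∎

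## 5 Infinite Networks

An infinite solution need not be tree-like, because infinitely many strands may have to reach the root. We show that it can nevertheless be grown from a suitable finite part.

### 5.1 Removing Backtracking

We first record on each edge which strands come back over it, in the manner of annotations for two-way automata (Vardi 1998).

An *annotation* of a pair $\{c,\bar c\}$ consists of a set of *marked* kinds and an acyclic partial map $\mathrm{ret}$ that sends kinds in $W_c$ to $W_{\bar c}$ and vice versa. Each annotation gives a new pair of connectors with its own copy of the kinds. A wire $x$ is *returning* if $\mathrm{ret}$ is defined on its kind, and then $\mathrm{ret}(x)$ is the corresponding wire at the same port. Otherwise $x$ is *direct*. Marks are used only in Section 5.4.

Let $x$ enter a tile with annotated ports at port $p$. Route $x$. While the result is a returning wire $y$ leaving at a port other than $p$, route $\mathrm{ret}(y)$. The tile is *consistent* if, for every $x$:

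- this process ends;
- it ends in a wire leaving at $p$ exactly when $x$ is returning, and that wire is then $\mathrm{ret}(x)$.

For returning $x$, write $x\Rightarrow y$ for each $y$ whose return was used. For direct $x$, write $x\Rightarrow y$ if the process ends in the wire $y$, which is then direct.

So a $\Rightarrow$-path consists only of direct wires or only of returning wires. It never leaves a node by the port through which it has just entered. A direct wire has at most one successor.

**Lemma 6.** *(a) A network of consistent tiles terminates iff it has no infinite $\Rightarrow$-path. In that case the strand of $x$ visits all wires $\Rightarrow$-reachable from $x$, and if $x$ is returning, it afterwards visits $\mathrm{ret}(x)$.*

*(b) Every terminating network has an annotation in which all tiles are consistent.*

*Proof.* (a) Suppose the network terminates, and use induction on the length of the strand of $x$. Every returning wire $y$ met in the process for $x$ lies later on that strand, so the strand does reach $\mathrm{ret}(y)$. Thus the process follows the strand. This proves the second sentence and excludes infinite $\Rightarrow$-paths.

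Conversely, suppose there is no infinite $\Rightarrow$-path. By induction along $\Rightarrow$, the strand of each returning $x$ reaches $\mathrm{ret}(x)$. So the strand of a direct wire reaches its successor or stops, and is therefore finite. Since $\mathrm{ret}$ is acyclic, the strand of every returning wire reaches a direct wire.

(b) Lift the strand of $x$ to the universal cover of the network, which is a forest. If it crosses its first edge again, let $\mathrm{ret}(x)$ be the first wire by which it does so. This map is acyclic because strands are finite. The process for $x$ then lists the successive departures of the lifted strand from one node, which gives consistency. ∎

### 5.2 Supplies and Seeds

A wire of a partial network is *safe* if no $\Rightarrow$-path from it, including the trivial path, reaches a wire leaving an open port. Safe wires remain safe when the partial network is extended.

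Let $I$ be a set of consistent non-root tiles, and let $C_I$ be the set of their connectors. An *$I$-node* is a copy of a tile in $I$. A *chain* is a row of $I$-nodes, each matched to the next, with an open *entry* port at the first node and a different open *exit* port at the last. All other ports are open. A $\Rightarrow$-path crosses it *forwards* if it runs from entry to exit, and *backwards* if it runs from exit to entry.

Form a directed graph on the direct kinds of the connectors in $C_I$. It has an arc $w\to w'$ if, in some tile of $I$, a wire of kind $w$ has a successor of kind $w'$. A *trap* is a strongly connected component $B$ without outgoing arcs such that, in every tile of $I$, all entering wires with kind in $B$ have a successor. A *$B$-wire* is a wire with kind in $B$. A *$B$-chain* is a chain crossed forwards by a $B$-wire. Any two kinds of $B$ are connected by a $B$-chain.

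- $B$ is *thin* if, in every tile of $I$, each leaving $B$-wire is the successor of a $B$-wire.
- $B$ is *forking* if, in some finite tree of $I$-nodes, two $B$-wires enter at different open ports and their $\Rightarrow$-paths meet.

**Definition 7.** The set $I$ is a *supply* if:

- **(I1)** For each $c\in C_I$, some finite tree of $I$-nodes has an open $\bar c$-port at which all entering returning wires are safe.
- **(I2)** Each trap $B$ has a *barrier*. This is a $B$-chain that no $\Rightarrow$-path crosses backwards and no path of returning wires crosses forwards.
- **(I3)** Each trap is thin or forking.

A *seed* for $I$ is a finite partial network of consistent tiles, with exactly one root node and no $\Rightarrow$-cycle, such that:

- **(S1)** All open ports have connectors in $C_I$.
- **(S2)** All wires at nodes that are not $I$-nodes are safe.
- **(S3)** For each trap $B$, a safe $B$-wire enters at some open port $r_B$. The ports $r_B$ of non-thin traps are pairwise distinct, and we call them *reserved*.

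For thin traps, (S3) is preserved automatically.

**Lemma 8.** *Let $\mathcal N$ be a finite partial network satisfying (S2). Let $B$ be thin, and let $x$ be a safe $B$-wire entering at an open port. In any finite extension of $\mathcal N$ by $I$-nodes that has no $\Rightarrow$-cycle, $x$ lies on the $\Rightarrow$-path of a $B$-wire entering at an open port.*

*Proof.* Trace $x$ backwards through $B$-wires. Thinness lets us continue at every $I$-node, and the trace is finite. It cannot reach any other node. Indeed, the wires there are safe in $\mathcal N$, so their paths never leave $\mathcal N$ and cannot reach $x$. Hence the trace ends at an open port. ∎

### 5.3 Growing a Solution

**Proposition 9.** *If some supply has a seed, then $\mathcal S$ has a solution.*

*Proof.* We use two operations that turn seeds into seeds.

To *grow*, attach a finite tree of $I$-nodes at an unreserved open port.

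To *push* a reserved port $r_B$, attach at $r_B$ a tree with two open ports at which $B$-wires enter. Their paths must meet, then cross a barrier forwards, and then reach the safe $B$-wire at $r_B$. Such a tree exists because $B$ is forking and strongly connected. Either new port may now be reserved for $B$. No path from an old wire leaves through these two ports.

Neither operation creates a cycle, since $\Rightarrow$-paths do not backtrack. Lemma 8 preserves (S3) for thin traps.

We show that every seed $\mathcal N$ extends to a seed in which all ports of $\mathcal N$ are matched and all wires of $\mathcal N$ are safe. Repeating this forever gives a network without infinite $\Rightarrow$-paths, which is a solution by Lemma 6.

First push all reserved ports. Then grow the trees from (I1) at all unreserved open ports. This matches all ports of $\mathcal N$ and makes its returning wires safe. It remains to treat its direct wires, one at a time. Let $x$ be one that is not yet safe.

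*Leading $x$ into a trap.* After a push if necessary, the path of $x$ ends or leaves through an unreserved port. By (I1), $C_I$ is closed under opposites. So we can grow a row of nodes at that port in which the path ends or becomes a $B$-wire for some trap $B$. If it ends, we are done. Otherwise, grow a further $B$-chain containing a barrier, so that the path leaves through its exit $p$.

*Finding a target.* We find an unreserved open port $r\ne p$ at which a safe $B$-wire $z$ enters. If $B$ is not thin, push $r_B$, reserve one new port, and let $r$ be the other.

If $B$ is thin, apply Lemma 8 to the seed as it was before the last chain was added. The resulting port is not $p$, because the barrier cannot be crossed backwards. If this port is reserved, push it and apply Lemma 8 again to obtain $r$. Then reserve one of the two new ports that differs from $r$.

*Joining $p$ to $r$.* Call a direct wire a *twin* of a $B$-wire if they run in the same direction at the same port, and it crosses every chain that the $B$-wire crosses. Twins remain twins after crossing such a chain.

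Build a new $B$-chain $G$ that continues the path of $x$ from $p$. Begin with a $B$-chain containing a barrier. Suppose some direct wire crosses the chain built so far forwards and does not emerge as a twin of the $B$-wire. Then append a chain that the $B$-wire crosses and this wire does not. This happens at most $k$ times. Finally, append a $B$-chain leading to the kind of $z$. Match the entry of $G$ with $p$ and its exit with $r$.

The path of $x$ now reaches $z$, so $x$ is safe. We check that no cycle has arisen. A new cycle must cross $G$. Because of the barrier, it does so forwards and with direct wires. It therefore enters $r$ as a twin of $z$.

The path of $z$ cannot end at an $I$-node, and $z$ is safe. So this path passes through $I$-nodes until it enters some other node. The twin follows it and enters that node too. By (S2), the twin was already safe before $G$ was added, so it lies on no cycle. The reserved ports are untouched and Lemma 8 applies, so we again have a seed. ∎

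### 5.4 Extracting a Seed

**Proposition 10.** *If $\mathcal S$ has a solution, then some supply has a seed.*

*Proof.* Annotate a solution $\mathcal M$ by Lemma 6(b). A *ray* is a $\Rightarrow$-path of direct wires that is infinite backwards and whose last wire has no successor.

Given finitely many rays, mark exactly their wires. Let $I$ be the set of annotated tiles that then occur infinitely often. The finitely many other nodes form the *core*. The connectors in $C_I$ are exactly those that occur infinitely often. Let $n_j$ count the connectors in $C_I$ with $j$ marked kinds. Choose the rays so that $(n_0,\dots,n_k)$ is lexicographically least.

*Condition (I1).* The strands of wires at core nodes visit finitely many edges. Given $c\in C_I$, choose a $c$-port on another edge, not incident with the core. The $\Rightarrow$-paths of the returning wires leaving this port enter no core node. Otherwise, by Lemma 6(a), a strand would lead from the core back to this edge. Unfolding these finitely many paths, starting from the node at the other end of the edge, gives the required tree.

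*Routes.* Fix a trap $B$. There are infinitely many $B$-wires in $\mathcal M$. The path of each stays in $B$ until it enters the core, and it must enter the core because it is finite. Its *route* is the sequence of edges traversed up to that point, read from the core outwards.

Ordered by prefixes, the routes form a finitely branching forest with finitely many roots. Each route belongs to at most $k$ wires, so this forest is infinite. By König's lemma it has an infinite branch. By the same lemma, each infinite branch carries a path $\cdots\Rightarrow x_1\Rightarrow x_0$ of $B$-wires.

*Condition (I2).* Take such a path. Choose $j$ so that no strand starting on the edge of $x_0$ visits the edge of $x_j$. Unfold the nodes between $x_j$ and $x_0$ into a chain. By Lemma 6(a), a backward crossing would give a strand from the edge of $x_0$ to that of $x_j$. So would a forward crossing by returning wires. Hence the chain is a barrier.

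*Condition (I3).* Successors of marked wires are marked. So the kinds of $B$ are either all marked or all unmarked.

**Claim 1.** *If $B$ is marked, it is thin.*

Otherwise some tile of $I$ has a leaving $B$-wire with no predecessor in $B$. This tile occurs infinitely often, so one of the chosen rays enters $B$ from outside infinitely often. But a ray can leave $B$ only at the core, which it visits finitely often. This is a contradiction.

**Claim 2.** *If $B$ is unmarked, its routes contain an infinite antichain.*

Otherwise the forest of routes has finitely many branching points. It then consists of a finite part and finitely many infinite branches. For each branch, take a path of $B$-wires along it, extend it forwards to a ray, and add this ray to the chosen ones.

Consider the edges whose pair of connectors has a kind in $B$. Each carries a $B$-wire, so all but finitely many of them receive a new mark. Only finitely many other edges receive one. Let $j$ be the least number of marks among these pairs of connectors. Then these pairs disappear from $C_I$, and only connectors with more than $j$ marks can replace them. So $n_j$ decreases while $n_0,\dots,n_{j-1}$ stay the same. This contradicts minimality and proves the claim.

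In an infinite antichain, two routes belong to wires whose paths enter the core by the same wire. Unfolding these two routes shows that $B$ is forking. Thus $I$ is a supply.

*The seed.* Let $\mathcal N_1$ be the finite partial network induced by the core and all nodes entered by $\Rightarrow$-paths from wires at core nodes. It has no $\Rightarrow$-cycle and satisfies (S1) and (S2).

For each trap $B$, all but finitely many routes leave $\mathcal N_1$. The *outer part* of such a route starts with the edge by which it first leaves. On that edge a $B$-wire enters $\mathcal N_1$ at an open port, and this wire is safe by (S2).

Suppose there are $h$ non-thin traps. By Claims 1 and 2, each has an infinite antichain of routes. Infinitely many of these agree until they first leave $\mathcal N_1$. So each non-thin trap has an antichain of $h$ outer parts.

Choose a longest of all these outer parts for its trap. Delete its prefixes from the other antichains, which removes at most one element from each. Continue with the remaining traps. This chooses pairwise incomparable outer parts, one for each non-thin trap.

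Unfold the chosen outer parts into trees attached to $\mathcal N_1$. Their last edges become distinct open ports at which safe wires of the respective traps enter. Attaching trees creates no cycle, and Lemma 8 gives (S3) for the thin traps. The result is a seed. ∎

### 5.5 Deciding the Existence of a Seed

**Proposition 11.** *A nondeterministic procedure, running in time polynomial in $|\mathcal S|+2^{k^2}$, outputs tile systems such that $\mathcal S$ has a solution iff some output has a finite solution. The parameter $k$ is unchanged. The sizes of the non-root parts of the outputs are polynomial in $2^{k^2}$ and the size of the non-root part of $\mathcal S$.*

*Proof.* Guess $I$ and check that it is a supply.

- Condition (I1) is a least fixpoint computation over pairs of a connector and a set of its returning kinds.
- For (I2), search through chains, remembering only the two end connectors and which wires cross to which in each direction. There are $2^{O(k^2)}$ possibilities for each choice of end connectors.
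- Thinness is checked tile by tile. Forking holds iff two $B$-wires enter some tile at different ports and have successors at one port that some chain, possibly empty, takes to the same wire. This is a reachability test on pairs of kinds.

To express safety, extend each annotated pair of connectors by a set of *declared* kinds. Keep those consistent tiles in which successors of declared wires are declared. For tiles outside $I$, require all wires to be declared.

For each extension $c$ of a connector in $C_I$ with no declared kind in $W_c$, add a *cap*. This is a tile with a single $\bar c$-port. It routes each returning wire $x$ to $\mathrm{ret}(x)$ and stops the others, so it is consistent.

Finally, guess an annotated root and a set of caps standing for the ports $r_B$. The cap for $B$ must have a declared leaving $B$-wire, and the caps of non-thin traps must be distinct. Make these caps part of the root tile. They cannot be matched with other caps, because no declared wire enters a cap.

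By Lemma 6, deleting the caps from a finite solution leaves a partial network without $\Rightarrow$-cycles. Its declared wires are safe, so it is a seed. Conversely, declaring the safe wires of a seed and capping its open ports gives a finite solution of some output. Now apply Propositions 9 and 10. ∎

## 6 Upper Bounds for Query Answering

We can now combine the reductions.

**Theorem 12.** *Satisfiability and finite satisfiability of $\mathcal{ZOIQ}$ KBs are in ExpSpace in combined complexity and in NP in data complexity. A finitely satisfiable KB has a model with at most $(|\mathcal A|+1)^{2^{\mathrm{poly}(|\mathcal T|)}}$ elements.*

*Proof.* Apply Proposition 2 and, for arbitrary models, Proposition 11. It remains to find a finite solution of a system in which $k$ is polynomial in $|\mathcal T|$, $N$ is exponential, and $s\le|\mathcal A|\,2^{\mathrm{poly}(|\mathcal T|)}$. Theorem 3 gives the size bound and an exponential-space test. Savitch's theorem removes the nondeterminism.

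For fixed $\mathcal T$, the reductions take polynomial time and $N$ is bounded by a constant. So a smallest finite solution has polynomially many nodes. We guess it and follow its strands. ∎

**Theorem 13.** *Over both arbitrary and finite models, N2RPQ answering in $\mathcal{ZOIQ}$ is in ExpSpace in combined complexity and coNP-complete in data complexity.*

*Proof.* The upper bounds follow from (1) and Theorem 12. Hardness in data complexity holds already for $\mathcal{ALC}$ (Schaerf 1993), which has the finite model property. ∎

The combined complexity is at least coNExpTime, already for $\mathcal{ALCOIQ}$ (Tobies 2000).

We turn to conjunctive queries. An interpretation is a *quasi-forest* if its named elements are the roots of disjoint trees that cover the domain, and each link joins two roots, a parent and a child, or an element and a nominal of $\mathcal T$. We use the following known result (Calvanese, Eiter, and Ortiz 2009; Bednarczyk and Rudolph 2019).

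**Fact 14.** *For every model $\mathcal I$ of a $\mathcal{ZIQ}$, $\mathcal{ZOQ}$ or $\mathcal{ZOI}$ KB, some quasi-forest model of the KB maps homomorphically into $\mathcal I$.*

**Theorem 15.** *CN2RPQ answering in $\mathcal{ZIQ}$, $\mathcal{ZOQ}$ and $\mathcal{ZOI}$ is coNP-complete in data complexity.*

*Proof.* Hardness is as before. CN2RPQs are preserved under homomorphisms, so by Fact 14 it suffices to look for a quasi-forest countermodel. As in Bienvenu et al. (2014), replace each test in the query by a test on a concept name defined in the TBox, or in the ABox for tests $\{a\}?$. Then normalise the TBox. These steps only expand models by concept names, so they preserve their shape. Represent the query atoms by NFAs, and let $m\geq1$ bound the number of variables.

The *piece* of a root $a$ consists of its tree, the nominals, and the links among these that have a non-root end. Its *interface* consists of $a$ and the nominals. Different pieces meet only in interface elements.

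The *view* of an $m$-tuple of elements of a piece records the following about the tuple and the interface:

- their types and equalities;
- which pairs (element, state), for $\mathfrak A$ and for the query automata, reach which others within the piece;
- which of these pairs reach a final state within the piece.

The *profile* of a piece is its set of views, together with its contribution to each count (N2) at each interface element. These counts are truncated above the largest number in $\mathcal T$. There are finitely many profiles. Call a profile *realisable* if it belongs to a piece whose non-root elements satisfy (N1) and (N2). The realisable profiles form a finite table that does not depend on $\mathcal A$.

Guess the interpretation on the roots and a realisable profile for each root, agreeing on the interfaces. Gluing in copies of corresponding pieces gives a quasi-forest. Whether it is a countermodel depends only on the guess, and can be checked in polynomial time, as follows.

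The ABox and (N1) are checked directly at the roots, and (N2) by adding up counts. Every path splits at the roots into links between roots and segments inside single pieces. So reachability between pairs (root, state) is computable from the guess. Condition (N3) can then be checked at each root and at the elements of each view. To test for a match, try all assignments of variables to pieces, with one view for each piece used, and check the atoms by reachability. There are $O(|\mathcal A|^m)$ such choices.

Every quasi-forest countermodel supplies a successful guess. Hence non-entailment is in NP. ∎

## 7 Conclusions and Future Work

N2RPQs can be answered over the whole of $\mathcal{ZOIQ}$, and their data complexity there is the same as in $\mathcal{ALC}$. For $\mathcal{ZIQ}$, $\mathcal{ZOQ}$ and $\mathcal{ZOI}$, the same data complexity holds for CN2RPQs.

We have not determined the exact combined complexity for $\mathcal{ZOIQ}$, which lies between coNExpTime and ExpSpace. Smaller models cannot close this gap, since inverses and counting can already force finite models of doubly exponential size (Lutz, Sattler, and Tendera 2005). By Propositions 2 and 11, NExpTime-completeness of both satisfiability problems would follow from certificates for finite solutions that can be checked in time polynomial in $|\mathcal S|+2^{\mathrm{poly}(k)}$. Whether such certificates exist is the main question left open.

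## Appendix: Omitted Proofs

**Lemma 5.** *If $F(t)=\int_\Gamma(P/D)\,du$ is not identically zero, with $P,D$ of degree at most $e\ge2$ in $t,u_1,\dots,u_n$, then $F$ vanishes at $0$ to order at most $e^{O(n)}$.*

*Proof.* Bounding multiplicities through the Fuchs relation is a classical method (see Bertrand and Beukers 1985). Our task is to bound all the quantities in that relation by $e^{O(n)}$.

Put $X_t=\{(u,v)\in\mathbb C^{n+1}: vD(t,u)=1\}$. This is a closed smooth submanifold, and on it the integrand is the closed form $Pv\,du$. We use four standard facts.

- **(F1)** Outside a finite set of values of $t$, the $X_t$ form a locally trivial fibration (Verdier 1976). So $F$ continues along all paths avoiding this set, and each branch is an integral over a continuously varying cycle. By regularity of the Gauss–Manin connection (Deligne 1970), the branches span the solution space $V$ of a Fuchsian equation. Let $r=\dim V$.
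- **(F2)** The exponents $\rho_{a,1},\dots,\rho_{a,r}$ of this equation at the points $a\in\mathbb P^1$ satisfy the Fuchs relation $\sum_a\big(\sum_i\rho_{a,i}-\binom r2\big)=-r(r-1)$. Each exponent $\rho$ at $a$ belongs to a solution $\tau^\rho\sum_jg_j(\tau)\log^j\tau$, where $\tau$ is a local coordinate and the $g_j$ are holomorphic and not all zero at $0$ (Ince 1926).
- **(F3)** Suppose a subset of $\mathbb R^2$ has an existential definition with $O(n)$ variables and polynomials of degree $O(e)$. Then it has a quantifier-free definition with polynomials of degree $e^{O(n)}$. Semialgebraic functions on smooth semialgebraic sets have finitely many critical values. Compact semialgebraic sets can be triangulated. A semialgebraic family over an interval $(0,\tau_0)$ is semialgebraically trivial over some $(0,\tau_1)$ (Basu, Pollack, and Roy 2006).
- **(F4)** In a semialgebraic family of sets of dimension at most $n$, the part of a member inside a ball of radius $R$ has $n$-volume $O(R^n)$ (Yomdin and Comte 2004). The integral of a closed form over a semialgebraic cycle depends only on the homology class (Ohmoto and Shiota 2017).

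**Claim 1.** *Some nonzero operator in $\mathbb C[t]\langle\partial_t\rangle$, of order and degree at most $m=e^{O(n)}$, annihilates $V$.*

We use the dimension count of Lipshitz (1988). There are $\binom{m+n+2}{n+2}$ operators $t^i\partial_t^j\partial_u^\beta$ with $i+j+|\beta|\le m$. Each sends $P/D$ to a function $G/D^{m+1}$ with $\deg G\le(e+1)(m+1)$. For $m\geq n+1$, these functions lie in a space of dimension at most $((2e+3)m)^{n+1}/(n+1)!$.

Taking $m=(n+3)(2e+3)^{n+1}$ therefore gives a nontrivial relation

$$\sum_\beta\partial_u^\beta L_\beta(t,\partial_t)\,(P/D)=0.$$

Choose $\beta$ componentwise minimal with $L_\beta\neq0$. Multiply the relation by $u^\beta$ and integrate by parts over $\Gamma$. Only the term $\pm\beta!\,L_\beta F$ survives. So $L_\beta$ annihilates $F$, and hence all its branches. This proves the claim.

**Claim 2.** *There is $\mu=e^{O(n)}$ such that all exponents have real part at least $-\mu$.*

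Fix $a\in\mathbb P^1$. Put $t=a+\tau$, or $t=1/\tau$ if $a=\infty$, for small real $\tau>0$. By (F2), it suffices to show that each branch of $F$ is $O(\tau^{-\mu})$ along this segment. The constants in such estimates may depend on $P$, $D$, $a$ and the branch.

Consider the set of pairs $(\tau,R)$ such that $R$ is a critical value of $|z|^2$ on $X_t$. By Lagrange multipliers, it has an existential definition as in (F3). It has finite fibres, and so has empty interior. Each of its points is therefore a zero of one of finitely many nonzero polynomials of degree at most $\mu_0=e^{O(n)}$. Cauchy's bound on roots gives $R=O(\tau^{-\mu_0})$.

So for small $\tau$, the proper function $|z|^2$ has no critical value at or above $\tau^{-\mu_0-1}$. Its gradient flow retracts $X_t$ onto

$$Y_\tau=\{z\in X_t:|z|^2\le\tau^{-\mu_0-1}\}.$$

By (F3), the family $Y_\tau$ is semialgebraically trivial for small $\tau$. At one such $\tau$, represent the homology class of the given branch by a semialgebraic cycle in $Y_\tau$. Transport this cycle by the trivialisation. The resulting cycles vary continuously, so they represent the branch for all small $\tau$.

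These cycles form a semialgebraic family with bounded multiplicities, inside balls of radius $\varrho=\tau^{-(\mu_0+1)/2}$. By (F4), their volume is $O(\varrho^n)$. On them, $|Pv|=O(\tau^{-e}\varrho^{e+1})$. Multiplying these two bounds proves the claim.

By Claim 1, $r\le m$. Let $Z$ consist of $0$, $\infty$ and the zeros of the leading coefficient of the operator in Claim 1, so $|Z|\le m+2$. At a point outside $Z$, all functions in $V$ are holomorphic. The exponents there are distinct nonnegative integers, so that point contributes a nonnegative term to the Fuchs relation.

The order of $F$ at $0$ is one of the exponents at $0$. Taking real parts in the Fuchs relation and applying Claim 2 to the other exponents at points of $Z$ gives

$$\operatorname{ord}_0F\le(m+2)(r\mu+r^2)=e^{O(n)}.\qquad∎$$
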